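\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setting}[theorem]{Setting}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\gw}[1]{\langle #1\rangle}
\DeclareMathOperator{\GW}{GW}
\DeclareMathOperator{\W}{W}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Wel}{Wel}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Res}{Res}

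\title{A classification of quadratically enriched plane curve counts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all ways of weighting the nodal curves on a toric del Pezzo surface by quadratic forms so that the count of curves through points depends only on the residue fields of the points. In genus zero, the only possibilities are the constant multiples of the weight of Levine and Kass--Levine--Solomon--Wickelgren. In positive genus there is no nontrivial possibility. The ground field has characteristic zero, and we assume neither that the weight is local at the nodes nor that it behaves well under degeneration. Over the real numbers this characterizes Welschinger's sign.

We also prove a converse to the invariance theorem. Over finite fields of large characteristic, the quadratically enriched count is the only constraint on the fields of definition and the weights of the rational plane curves through general points. In positive genus the Severi degree is the only constraint.
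\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The number of complex plane curves of degree $d$ and genus $g$ through $3d-1+g$ general points does not depend on the points. Over a field which is not algebraically closed, the fields of definition of these curves do. It is a basic problem to find out which arithmetic information stays fixed when the points move.

For $g=0$ there is a well-known source of such information. Welschinger \cite{Wel05} found signs which make the count of real curves invariant. Levine \cite{Lev} and Kass--Levine--Solomon--Wickelgren \cite{KLSW} replaced the signs by quadratic forms and obtained an invariant in the Grothendieck--Witt ring of the ground field. For toric del Pezzo surfaces it can now be computed, by the tropical correspondence theorem of Jaramillo Puentes--Markwig--Pauli--R\"ohrle \cite{JPMPR} together with work of Brugall\'e--Rau--Wickelgren \cite{BRW}.

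This leaves two questions. Are there other invariants of this kind for rational curves? Does a different choice of weights give an invariant in positive genus, where the tropical counts are still independent of the points \cite{IKS09,JPP}? We answer both questions for arbitrary weights attached to the curves.

\subsection{Results}

\begin{setting}\label{setting}
Let $k$ be a field of characteristic $0$, let $S$ be a smooth split toric del Pezzo surface over $k$ with canonical class $K$, and let $\beta$ be an ample class of arithmetic genus $p_a$. Fix $0\le g<p_a$ and put
\[
\delta=p_a-g,\qquad n=-K\cdot\beta-1+g.
\]
Let $V\subset|\beta|$ be the Severi variety of geometrically integral curves with $\delta$ nodes and no other singularities. Let $\cC\to V$ be the family of their normalizations.
\end{setting}

We leave out $g=p_a$, where exactly one curve passes through the points.

A \emph{weight} $w$ is a vector bundle with a nondegenerate symmetric bilinear form on a dense open subset of $V$. Let $E\supset k$ be a field and let $P\subset S_E$ be a general \'etale subscheme of degree $n$. Its \emph{type} is the \'etale $E$-algebra $\sigma=\mathcal O(P)$. We set
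\[
N_w(P)=\sum_{C\supset P}\Tr_{E(C)/E}\,w(C)\in\GW(E),
\]
where $C$ runs over closed points of $V_E$. We say that $w$ is \emph{invariant} for a class of types if, for all $E$ and all $P$ of these types lying in a fixed dense open subset of $S^n$, the form $N_w(P)$ depends only on $\sigma$. Its rank never depends on $P$, so we work in the Witt ring $\W$ from now on.

The basic example is
\[
\Wel(C)=\gw{m(C)},\qquad m(C)=\prod_{\text{nodes }x}\mathrm{Nm}_{E(x)/E(C)}\big(-\det\operatorname{Hess}F(x)\big),
\]
where $F$ is a local equation of $C$. The theorem of \cite{KLSW} says, in our setting, that for $g=0$ the count with this weight depends only on $\sigma$. It holds over all perfect fields of characteristic different from $2$ and $3$. We denote the value by $N^{\A^1}_{S,\beta}(\sigma)$.

If $P$ contains a rational point, then only curves with a rational point are counted, and $N_w$ sees only the image of $w$ in $\W(k(\cC))$. We say that an identity between weights holds \emph{on pointed curves} if it holds in this ring. If $V$ is reducible, $k(\cC)$ means the product of the function fields of the components.

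\begin{theorem}[Main Theorem]\label{thm-main}
In Setting~\ref{setting}, let $w$ be any weight.
\begin{enumerate}
\item Let $g=0$. If $w$ is invariant for configurations of rational points, then there is a constant $c\in\W(k)$ such that $w=c\cdot\Wel$ on pointed curves.
\item Let $g>0$. If $w$ is invariant for all types with at least $n-g$ rational points, then $w$ is hyperbolic on pointed curves.
\end{enumerate}
\end{theorem}

Conversely, the weights in these conclusions are invariant for every type with a rational point, so the classification is complete. In particular, the algorithm of \cite{JPMPR} computes the only invariant of this form. The tropical counts of positive genus in \cite{JPP} cannot be realized by an invariant weight unless they are hyperbolic.

One could try to escape part (2) by letting the weight depend on the position of the point conditions on the curve. The next result excludes a large class of such rules, and it needs only rational points. We write $\cC^I$ for the fibre power of $\cC$ over $V$ indexed by $I\subset\{1,\dots,n\}$.

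\begin{theorem}\label{thm-marked}
Let $g>0$. Let $w\in\W(k(\cC^n))$ be a sum of products of classes, each pulled back from some $\cC^I$ with $|I|\le n-2$. If $w$ has odd rank, then the count with weight $w$ is not invariant for ordered configurations of rational points.
\end{theorem}

Over the real numbers we obtain the following statement.

\begin{corollary}\label{cor-real}
Let $k=\RR$ and let $w\colon V(\RR)\to\ZZ$ be a semialgebraic function. Suppose that the sum of $w$ over the real curves through a general real configuration depends only on the number of conjugate pairs. Then, on general real curves with infinitely many real points, $w$ is a constant multiple of Welschinger's sign if $g=0$, and $w=0$ if $g>0$.
\end{corollary}

These results concern sums over the curves. Over finite fields we can describe all constraints, additive or not. A general configuration in $\PP^2$ over $\FF_q$ determines a multiset of pairs $(r_j,m_j)$, one for each Galois orbit of curves through it. Here $\FF_{q^{r_j}}$ is the field of definition and $m_j$ is the square class of $m(C)$ in that field.

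\begin{theorem}\label{thm-finite}
Let $0\le g<\binom{d-1}{2}$, and let $N$ be the number of irreducible complex plane curves of degree $d$ and genus $g$ through $n=3d-1+g$ general points. Let $\FF_q$ have sufficiently large characteristic in terms of $d$, and let $\sigma$ be an \'etale $\FF_q$-algebra of degree $n$.
\begin{enumerate}
\item If $g=0$, a multiset $\{(r_j,m_j)\}$ arises from a general configuration of type $\sigma$ if and only if
\[
\sum_j\Tr_{\FF_{q^{r_j}}/\FF_q}\gw{m_j}=N^{\A^1}_{\PP^2,d}(\sigma)\quad\text{in }\GW(\FF_q).
\]
\item If $g>0$, it arises if and only if $\sum_j r_j=N$.
\end{enumerate}
\end{theorem}

For example, the count of rational cubics through eight rational points is $10\gw{1}+2\gw{-1}$. In large characteristic all twelve cubics can therefore be defined over $\FF_q$. The number of those with a nonsplit node is then even, and each of $0,2,\dots,12$ occurs.

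\subsection{Limitations and possible generalizations}
We do not classify weights which depend on all $n$ marked points at once, nor formulas with correction terms from other enumerative problems. For $g\ge2$ and weights of even rank, we do not know whether rational point conditions alone suffice in Theorem~\ref{thm-main}(2). Characteristic $0$ is used throughout the proof of the Main Theorem.

The proofs for positive genus use the del Pezzo hypothesis only through the inequality $-K\cdot\beta\ge6$. They apply to every ample class on a smooth split toric surface which satisfies it.

\subsection{Earlier work on invariance}
Itenberg--Kharlamov--Shustin showed that the count with Welschinger's sign is not invariant for elliptic quartics \cite[Theorem~3.1]{IKS03}; see \cite[Section~6.2]{IKS09} for higher degrees and genera. Shustin--Sinichkin \cite{SS} showed that with conjugate pairs invariance can fail even near the tropical limit. These results concern one particular weight, whereas Theorem~\ref{thm-main}(2) concerns all of them.

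The closest classification known to us is due to Shustin \cite{Shu22}. It treats real rational plane curves with non-nodal singularities, and weights built from the singularities. On del Pezzo surfaces with disconnected real locus, which are outside our setting, Shustin \cite{Shu14} constructed invariants of positive genus.

Residues and unramified Witt classes are central to Serre's theory \cite{GMS}, and are used for curve counts in \cite{Lev,BRW}. Our monodromy arguments follow the method of Harris \cite{Har79}.

\subsection{The approach through residues}
An invariant count has no residue along any hypersurface in $S^n$. The difficulty is that an arbitrary weight may degenerate anywhere, so that different curves could contribute residues which cancel. Sections~\ref{sec-pairs} and~\ref{sec-walls} control all the curves over a hypersurface at the same time.

In Section~\ref{sec-positive} we show that in positive genus the evaluation map folds along a theta divisor, and that nothing can cancel this fold. In Section~\ref{sec-zero} we show that in genus zero the quotient of an invariant weight by $\Wel$ is unramified on an affine space of parametrized curves. Section~\ref{sec-fields} treats real and finite fields.

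\section{Preliminaries}

\subsection{Witt rings and residues}
We use the following standard facts \cite{Lam}. Let $F$ be complete for a discrete valuation, with uniformizer $\pi$ and residue field $\kappa$ of characteristic $0$. Each class in $\W(F)$ is uniquely $w_0+\gw\pi w_1$ with $w_0,w_1\in\W(\kappa)$. Its \emph{residue} is $\partial w=w_1$. The class is \emph{unramified} if $\partial w=0$, a condition which does not depend on $\pi$. For a field which is not complete we pass to the completion. There, the trace from a finite extension becomes the sum of the traces from the completions at all valuations above the given one.

\begin{lemma}\label{lem-trace}
Let $L/F$ be a finite extension.
\begin{enumerate}
\item If it is unramified, then $\partial$ commutes with the trace, when $\pi$ is used as uniformizer in both fields.
\item If it is totally ramified of degree $e$, choose uniformizers with $\varpi^e=\pi$ and write $w=w_0+\gw\varpi w_1\in\W(L)$. Then $\partial\Tr_{L/F}w$ is $\gw e w_1$ for odd $e$ and $\gw e w_0$ for even $e$.
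\end{enumerate}
\end{lemma}

\begin{proof}
The first part holds because the trace of a finite \'etale algebra commutes with reduction. For the second, compute in the basis $1,\varpi,\dots,\varpi^{e-1}$. For odd $e$ one gets $\Tr\gw1=\gw e$ and $\Tr\gw\varpi=\gw{e\pi}$. For even $e$ one gets $\Tr\gw1=\gw e+\gw{e\pi}$ and $\Tr\gw\varpi=0$.
\end{proof}

\begin{lemma}\label{lem-witt}
Let $E$ be a field of characteristic $0$.
\begin{enumerate}
\item If an integral $E$-variety $Y$ has a smooth rational point, then $\W(E)\to\W(E(Y))$ is injective.
\item A class in $\W(E(x_1,\dots,x_r))$ which is unramified along every prime divisor of $\A^r$ comes from $\W(E)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), embed $E(Y)$ in an iterated Laurent series field over $E$. For $r=1$, part (2) is Milnor's exact sequence \cite[IX.3]{Lam}. In general, that case shows that the class comes from $E(x_1,\dots,x_{r-1})$. By (1) it is unramified on $\A^{r-1}$, and we conclude by induction.
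\end{proof}

\subsection{Severi varieties and the evaluation map}
Since $p_a\ge1$, the class $\beta+K$ is effective. It has nonnegative degree on the $(-1)$-curves, which are the only negative curves on $S$. Hence $\beta+K$ is nef, and $-K\cdot\beta\ge K^2\ge6$. If $-K\cdot\beta=6$, then $K^2=6$ and $\beta=-K$.

For $C\in V$ let $f\colon\widetilde C\to S$ be the normalization. It is an immersion, and its normal bundle $\cN$ has degree
\begin{equation}\label{eq-degree}
\deg\cN=n+g-1=\beta^2-2\delta\ge2g+4.
\end{equation}
Thus $H^1(\cN(-D))=0$ whenever $\deg D\le5$. In particular $V$ is smooth of pure dimension $n$, with tangent space $H^0(\cN)$; see \cite[Section~3B]{HM}. We write $\overline V$ for its closure in $|\beta|$.

Put $M=\cC^n$. The evaluation map
\[
\ev\colon M\to S^n,\qquad (C,t_1,\dots,t_n)\mapsto(p_1,\dots,p_n),\quad p_i=f(t_i),
\]
is generically finite on every component. The image of its differential contains the tangent line to the branch of $C$ at each $p_i$. Modulo these lines, the differential is the restriction map
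\begin{equation}\label{eq-dev}
H^0(\cN)\longrightarrow\bigoplus_{i=1}^n\cN_{t_i}.
\end{equation}
For $g=0$ this is an isomorphism whenever the $t_i$ are distinct.

\subsection{Invariance and walls}
A \emph{wall} is a prime divisor in $S^n$. The diagonals have codimension $2$, so the points $p_i$ are distinct at the generic point of any wall.

Let $H$ be the trivial group or the group $\fS_g$ permuting the last $g$ coordinates. The generic point of $S^n/H$ is a configuration, and its count is $\Tr_{k(M/H)/k(S^n/H)}\,w$.

\begin{lemma}\label{lem-invariance}
If $w$ is invariant for the types parametrized by $S^n/H$, then this class is unramified along the image of every wall.
\end{lemma}

\begin{proof}
The completed field is $\kappa(\!(\pi)\!)$. The type of the generic configuration is unramified there, so it is extended from an \'etale $\kappa$-algebra $\sigma_0$. As $S$ is rational and $\kappa$ is infinite, there are general configurations of type $\sigma_0$ over $\kappa$. By invariance, the count over $\kappa(\!(\pi)\!)$ is extended from $\W(\kappa)$.
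\end{proof}

This is the only consequence of invariance used in the proofs of Theorems~\ref{thm-main} and~\ref{thm-marked}.

\section{Pairs of curves}\label{sec-pairs}

The statements of this section are geometric, and we prove them over $\CC$. A \emph{tangency} of two curves is a pair of branches, one on each curve, with the same centre and the same tangent line.

\begin{lemma}\label{lem-tangency}
\begin{enumerate}
\item A general member of any component of $V$ is transverse to a given reduced curve and avoids a given finite set.
\item The pairs $(C,C')$ with $C\ne C'$ which have two tangencies, or a tangency of order at least $3$, form a subset of codimension at least $2$ in $V\times V$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\cC\to S$ is a submersion because $\cN$ is globally generated. Generic smoothness gives (1).

Let $J^r$ be the variety of $r$-jets of smooth curve germs in $S$, of dimension $r+2$. Since $H^1(\cN(-D))=0$ for $D=3t$ and for $D=2t_1+2t_2$, the jet maps
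\[
\cC\to J^2,\qquad \cC^2\smallsetminus\text{diagonal}\to J^1\times J^1
\]
are submersions. The jets of a fixed curve $C'$ form a curve in each $J^r$. The corresponding preimages have dimensions $(n+1)-3$ and $(n+2)-4$. Finally, distinct tangencies use distinct points of $\widetilde C$, since the two branches at a node of $C'$ have different tangents. This proves (2).
\end{proof}

\begin{proposition}\label{prop-uniform}
Let $(C,C')$ be general in a component of $V\times V$.
\begin{enumerate}
\item As $C'$ is translated by the torus $T\subset S$, the monodromy group of the $\beta^2$ intersection points is the full symmetric group.
\item No nonzero section of the normal bundle $\cN$ of $C$ vanishes at $n$ of the intersection points.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider
\[
X=\{(\tau,t,t')\in T\times\widetilde C\times\widetilde C' : f(t)=\tau f'(t')\}.
\]
Since $n>2$, the curve $C$ is not a translate of $C'$, so $X\to T$ is finite. Every component of $X$ has dimension at least $2$, and therefore dominates $T$. For general $\tau$ all intersection points lie in $T$. It follows that $X$ is irreducible, with dense open subset $f^{-1}(T)\times f'^{-1}(T)$.

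The map $T\times V\times V\to V\times V$ which translates the second curve is smooth. By Lemma~\ref{lem-tangency}, for all but finitely many $\tau$ the curves $C$ and $\tau C'$ have at most one tangency, and it is simple. The local monodromy around every branch curve is thus a transposition.

Let $G_0$ be the normal subgroup of the monodromy group generated by these transpositions. Its orbits define a connected cover of $T$ which is unramified outside a finite set, and so extends to a finite \'etale cover $Y\to T$. The map $X\to T$ factors rationally through $Y$. Hence the image of $\pi_1(f^{-1}(T))\to\pi_1(T)$ lies in $\pi_1(Y)$. But $C$ meets every boundary divisor transversally, so this image contains the primitive generators of all rays of the fan. They generate $\pi_1(T)$, and therefore $Y=T$. So $G_0$ is transitive and generated by transpositions, which proves (1).

Since $\delta\ge1$, we have $\beta^2>\deg\cN$ by \eqref{eq-degree}. No nonzero section vanishes at all intersection points, so some $n$ of them impose independent conditions on $H^0(\cN)$. By (1), every $n$ of them do.
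\end{proof}

\section{The curves over a wall}\label{sec-walls}

Fix a wall $\cW$ with geometric generic point $p=(p_1,\dots,p_n)$. We consider the finitely many valuations of $k(M)$ above it. Their residue fields are finite over $k(\cW)$, and we embed them in one algebraic closure. Each valuation specializes the universal curve to a member of $|\beta|$ through $p$.

We call a valuation \emph{horizontal} if it is trivial on $k(V)$, and \emph{vertical} otherwise. Since $M\to V$ is smooth and proper, a horizontal valuation is given by a prime divisor of $M$ which dominates a component of $V$.

\begin{lemma}\label{lem-walls}
\begin{enumerate}
\item Let $\Gamma$ be the curve of a vertical valuation. Then $\Gamma$ is a generic point of a divisor in $\overline V$, and the $p_i$ are independent generic points of components $\Gamma_i$ of $\Gamma$. In particular $T_p\cW$ contains each line $T_{p_i}\Gamma_i$.
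\item If the equation of $\cW$ involves $p_i$, then $\Gamma_i$ is the same for all vertical valuations and is defined over $k(\cW)$.
\item If a horizontal valuation is ramified over $\cW$, then the image of $d\ev$ at the corresponding point is $T_p\cW$.
\item There cannot be both a vertical valuation and a ramified horizontal valuation above $\cW$.
\end{enumerate}
\end{lemma}

\begin{proof}
The point $\Gamma\in\overline V$ is not generic, so its field of definition has transcendence degree at most $n-1$. Each $p_i$ adds at most one, while $k(p)$ has transcendence degree $2n-1$. Equality must hold throughout. Thus $\cW\supset\Gamma_1\times\dots\times\Gamma_n$, and (1) follows.

In (2), fix all coordinates but the $i$-th. The resulting slice of $\cW$ is a curve, smooth at $p_i$ by generic smoothness. So $\Gamma_i$ is its unique component through $p_i$.

In (3), the image of $d\ev$ contains $T_p\cW$, again by generic smoothness. It is a proper subspace because $\ev$ is ramified.

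For (4), let $\Gamma$ and $C$ be the two curves. They are distinct members of $|\beta|$ and $C$ is integral, so $C\cap\Gamma$ is finite. Hence $p$ is algebraic over the field of definition of the pair $(C,\Gamma)$. By (1), the point $C\in V$ has transcendence degree $n$ over the field of definition of $\Gamma$. Lemma~\ref{lem-tangency}(1) shows that $C$ is transverse to every $\Gamma_i$. By (1) and (3), the hyperplane $T_p\cW$ then contains every $T_{p_i}S$, which is impossible.
\end{proof}

\begin{lemma}\label{lem-integral}
Let $B\subset\overline V$ be a prime divisor whose generic member $\Gamma$ is geometrically integral. Then the configurations lying on general members of $B$ form a dense subset of a wall $\cW_B$. The vertical valuations above $\cW_B$ correspond bijectively to the valuations $v$ of $k(V)$ centred at $B$. The one corresponding to $v$ has the same uniformizer as $v$, and residue field $\kappa(v)(\Gamma^n)$. Moreover $k(\cW_B)=k(B)(\Gamma^n)$.
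\end{lemma}

\begin{proof}
A general point of $\Gamma$ imposes a nontrivial condition on every positive-dimensional irreducible subfamily of $B$ through $\Gamma$. So $\Gamma$ is isolated among the members through $n$ general points of it, and $\cW_B$ has dimension $2n-1$. It is symmetric, so its equation involves every $p_i$. By Lemma~\ref{lem-walls}(2), every vertical valuation has curve $\Gamma$, and $\Gamma$ is defined over $k(\cW_B)$. Finally, $M$ is birational to the $n$-th fibre power of the universal curve over the normalization of $\overline V$. This fibre power is smooth over its base at $(\Gamma,p)$, which gives the remaining assertions.
\end{proof}

\section{Curves of positive genus}\label{sec-positive}

In this section $g>0$. Fix a component $V_0$ of $V$, with function field $F$ and generic curve $C$. By \eqref{eq-degree}, the bundle $\cN$ embeds $\widetilde C$ in $\PP^{n-1}$ as a curve of degree $n+g-1\ge n$. By the uniform position theorem \cite[III.1]{ACGH}, the monodromy group of a general hyperplane section is the full symmetric group, and any $n-1$ of its points span the hyperplane.

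The ordered $n$-tuples in general hyperplane sections therefore form a geometrically irreducible hypersurface in $\widetilde C^n$. Let $\Theta\subset M$ be its closure. At a general point of $\Theta$, the line bundle $\cN(-\sum t_i)$ of degree $g-1$ is effective, which explains the notation. Any $n-1$ of the $t_i$ are independent generic points.

\begin{proposition}\label{prop-fold}
The closure $\cW$ of $\ev(\Theta)$ is a wall, and the ramification index of $\ev$ along $\Theta$ is $2$.
\end{proposition}

\begin{proof}
The projection $\Theta\to\cC^{n-1}$ is generically \'etale. The map $\cC^{n-1}\to S^{n-1}$ is generically a submersion with one-dimensional fibres. Suppose that $\dim\ev(\Theta)\le2n-2$. Then $\ev(\Theta)$ is generically finite over $S^{n-1}$, so $p_n$ is locally constant along a general fibre of $\Theta\to S^{n-1}$.

Thus for general $(C,t)\in\Theta$ there is a one-parameter family of curves $C'\ne C$ in $V_0$ through all of $p_1,\dots,p_n$. The triples $(C,t,C')$ form a family of dimension $2n$. The pair $(C,C')$ determines $t$ up to finitely many choices, so it is general in a component of $V\times V$. But a nonzero section of $\cN$ vanishes at $t_1,\dots,t_n$. This contradicts Proposition~\ref{prop-uniform}(2), so $\cW$ is a wall.

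By \eqref{eq-dev}, the Jacobian of $\ev$ is $\det(s_j(t_i))$ up to a unit, where $s_1,\dots,s_n$ is a basis of $H^0(\cN)$. As a function of $t_n$, this is the section vanishing at $t_1,\dots,t_{n-1}$, and its zeros are simple. The Jacobian therefore vanishes to order one along $\Theta$, and the ramification index is $2$.
\end{proof}

\begin{proposition}\label{prop-others}
The map $\Theta\to\cW$ is birational. Every other valuation of $k(M)$ above $\cW$ is unramified over $\cW$ and is trivial on $k(\cC^I)$ for all $|I|\le n-2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-walls}(4), all valuations above $\cW$ are horizontal. Let $(C,t)\in\Theta$ lie over $p$. The image of \eqref{eq-dev} is a hyperplane. All coefficients of its equation are nonzero, because any $n-1$ of the $t_i$ impose independent conditions. By Lemma~\ref{lem-walls}(3),
\begin{equation}\label{eq-lines}
T_p\cW\cap T_{p_i}S=T_{p_i}C\qquad\text{for all }i.
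\end{equation}

Let $(C',t')$ be a different geometric point over $p$, lying on a divisor $Z\subset M$ above $\cW$. We allow $Z=\Theta$. The $p_i$ are smooth points of $C$, so $C'\ne C$. Then $p$ is algebraic over the field of definition of $(C,C')$, which thus has transcendence degree $2n-1$. By Lemma~\ref{lem-tangency}(2), the two curves have at most one tangency.

If $\ev$ is ramified along $Z$, then $T_p\cW$ contains the tangent line to the marked branch of $C'$ at each $p_i$. By \eqref{eq-lines} there are $n$ tangencies, a contradiction. In particular $Z\ne\Theta$, so $\Theta\to\cW$ is birational.

If $Z$ does not dominate a component of $\cC^I$, it is pulled back from a divisor there. Each $t'_j$ with $j\notin I$ can then be moved alone within $Z$. So $T_p\cW$ contains the tangent line to $C'$ at each such $p_j$. For $|I|\le n-2$ this gives two tangencies, again a contradiction.
\end{proof}

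\begin{proof}[Proof of Theorem~\ref{thm-marked}]
The class $w$ is unramified at every valuation above $\cW$. For $\Theta$ this holds because any $n-1$ marked points are generic, and for the others it follows from Proposition~\ref{prop-others}. By Lemma~\ref{lem-trace}, only $\Theta$ contributes to the residue of the count, and it contributes $\gw2\,w|_\Theta$. This class has odd rank, so it is not zero. Now apply Lemma~\ref{lem-invariance}, whose proof works equally for weights on $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(2)]
Take $H=\fS_g$. It preserves $\Theta$ and $\cW$, and acts freely on configurations of distinct points. Propositions~\ref{prop-fold} and~\ref{prop-others} therefore descend to the quotients. As in the preceding proof, the residue of the count along $\cW/H$ is $\gw2$ times the image of $w$ in $\W(k(\Theta/H))$. By Lemma~\ref{lem-invariance}, this image is zero.

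Choose general points $t_1,\dots,t_{n-g},u_1,\dots,u_{g-1}$ on $\widetilde C$. The hyperplane which they span cuts out a residual reduced divisor $R$ of degree $g$. Sending the chosen points to $(t_1,\dots,t_{n-g},R)$ defines a dominant rational map over $F$ from $\widetilde C^{n-1}$ to the generic fibre of $\Theta/H$. Thus $w$ vanishes over $F(\widetilde C^{n-1})$.

This field is the function field of $\widetilde C^{n-2}$ over $F(\widetilde C)$, a variety with a smooth rational point. By Lemma~\ref{lem-witt}(1), $w$ vanishes already over $F(\widetilde C)$. As $V_0$ was arbitrary, $w=0$ in $\W(k(\cC))$.
\end{proof}

\section{Rational curves}\label{sec-zero}

In this section $g=0$, and $w$ is invariant for rational points. Put $u=w\cdot\Wel\in\W(k(V))$. Since $\Wel^2=1$, we have to show that $u$ is constant on pointed curves. By \eqref{eq-dev}, horizontal valuations are now unramified over every wall. They contribute nothing to the residue of any count.

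\subsection{Parametrized curves}
Let $D_\rho$ be the boundary divisors of $S$, and put
\[
A=\prod_\rho H^0\big(\PP^1,\mathcal O(\beta\cdot D_\rho)\big).
\]
A tuple $(f_\rho)$ of nonzero polynomials defines a morphism $\PP^1\to S$ of class $\beta$, provided that the polynomials with a common zero always belong to one cone of the fan. Over any field, every morphism of class $\beta$ which meets the torus arises in this way \cite{Cox}. In particular $V$ is irreducible, and marking $\infty\in\PP^1$ gives a dominant rational map $A\dashrightarrow\cC$. Its generic fibre is smooth. It also has a rational point, since a pointed smooth rational curve is $\PP^1$. Hence
\begin{equation}\label{eq-inject}
\W(k(\cC))\longrightarrow\W(k(A))\quad\text{is injective.}
\end{equation}

\begin{lemma}\label{lem-divisors}
Let $\cD\subset A$ be a prime divisor whose valuation restricts to a nontrivial valuation $v$ of $k(V)$. Then $v$ is centred at a divisor $B\subset\overline V$, whose generic member $\Gamma$ is of one of two types.
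\begin{enumerate}
\item[(I)] $\Gamma$ is geometrically integral, and is birational to $\PP^1$ over $k(\cD)$.
\item[(II)] $\Gamma=C_1+C_2$, where $C_2$ is a $(-1)$-curve or a general fibre of a ruling, of class $\gamma$. The curve $C_1$ is an independent general rational curve of class $\beta-\gamma$. It is immersed and transverse to $C_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first count multiple covers. Let $\beta'$ be nef and big. Up to reparametrization, the maps of class $\beta'$ which meet the torus form a family of dimension $-K\cdot\beta'-1$. Suppose that $\beta'$ is divisible by $j\ge2$ and put $c=-K\cdot\beta'/j$. The Hodge index theorem gives $c^2\ge K^2\ge6$, so $c\ge3$. The $j$-fold covers form a family of dimension at most $(c-1)+(2j-2)$, so of codimension at least $(c-2)(j-1)\ge1$. This bound is at least $2$ unless $(c,j)=(3,2)$. For $\beta'=\beta$ the exception does not occur, since $-K$ is primitive when $K^2=6$.

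The loci $f_\rho=0$ also have codimension at least $2$ in $A$. So if the generic tuple in $\cD$ satisfies the condition on common zeros, it is birational onto its image. The tuples with a given birational image form a family of fixed dimension. Hence the images move in dimension $n-1$, and we are in case (I).

For $\PP^2$, the condition on common zeros fails only in codimension $2$. For the other four surfaces, we are left with the case that $f_\rho$ and $f_{\rho'}$ share a linear factor $\ell$, for two nonadjacent rays. In these fans, the sum of two nonadjacent primitive generators is either zero or a third generator $\rho''$. Accordingly, let $\gamma$ be the class of a fibre of a ruling or of the $(-1)$-curve $D_{\rho''}$. It has degree $1$ on $D_\rho$ and $D_{\rho'}$, degree $-1$ on $D_{\rho''}$ if that ray is present, and degree $0$ on the other boundary divisors.

Dividing each $f_\lambda$ by $\ell^{\gamma\cdot D_\lambda}$ gives a general map $f_1$ of class $\beta-\gamma$. The class $-K-\gamma$ is nef and has positive square. Hence $\beta-\gamma=(\beta+K)+(-K-\gamma)$ is nef and big, and $f_1$ is birational onto a curve $C_1$. The limit curve $\Gamma$ consists of $C_1$ and a member $C_2$ of $|\gamma|$ through the image of the zero of $\ell$. For a ruling, this is a general fibre. The curves $\Gamma$ therefore move in dimension $n-1$.

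At a general member of a family of birational maps, the tangent space injects into the sections of the normal sheaf modulo torsion \cite[Section~3B]{HM}. The family of curves $C_1$ has dimension $-K\cdot C_1-1$, so there is no torsion and $f_1$ is an immersion. Its normal bundle is globally generated, and transversality follows as in Lemma~\ref{lem-tangency}(1).
\end{proof}

\subsection{Contributions from integral curves}

\begin{proposition}\label{prop-typeI}
In case \textup{(I)}, the pullback of $u$ is unramified along $\cD$.
\end{proposition}

\begin{proof}
The only stable map of genus $0$ with image cycle $\Gamma$ is its normalization. It has no automorphisms. It is unobstructed, because the pullback of $T_S$ is generically generated by the vector fields of the torus. The space of stable maps is therefore smooth at this point, and the closure of $V$ in that space is proper and birational over $\overline V$. So $v$ is the only valuation centred at $B$, and $\kappa(v)=k(B)$.

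By Lemma~\ref{lem-integral}, there is exactly one vertical valuation above $\cW_B$, and its residue degree is $1$. Let $e$ be its ramification index. Both $w$ and $\Wel=\gw m$ are invariant, so we may apply Lemmas~\ref{lem-invariance} and~\ref{lem-trace}(2) to each. If $e$ is odd, then $m$ has even valuation and $w=w_0$. If $e$ is even, then $m$ has odd valuation and $w=\gw\varpi w_1$. In both cases $u$ is unramified at this valuation.

Thus $\partial_vu$ vanishes over $\kappa(v)(\Gamma^n)$. This field embeds in a purely transcendental extension of $k(\cD)$, because $\Gamma$ is rational over $k(\cD)$. By Lemma~\ref{lem-witt}(1), $\partial_vu$ vanishes over $k(\cD)$. The residue along $\cD$ is either zero or a rank one multiple of this image, so it is zero.
\end{proof}

\subsection{Contributions from reducible curves}
In case (II) several valuations lie over one wall, and their contributions could cancel. We separate them by moving a point condition.

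\begin{proposition}\label{prop-typeII}
In case \textup{(II)}, every weight which is invariant for rational points is unramified at $v$. In particular $u$ is unramified at $v$.
\end{proposition}

\begin{proof}
The stable maps of genus $0$ with image $\Gamma$ are obtained by joining $\widetilde C_1$ and $C_2$ at one intersection point $z$. Each is an immersion without automorphisms. Its normal bundle $\cN$ restricts to $\cN_j(z)$ on the $j$-th component, where $\cN_j$ is the normal bundle of that component. Thus $H^1(\cN)=0$ and the space of stable maps is smooth there. The valuations centred at $B$ are therefore indexed by the closed points $z$ of $\widetilde C_1\times_SC_2$ over $\kappa=k(B)$. The valuation $v_z$ has residue field $\kappa(z)$, and a uniformizer $\epsilon_z$ is a smoothing parameter of the node. Put $r_z=\partial_{v_z}w\in\W(\kappa(z))$.

Let $a=-K\cdot C_1\ge3$. Place $t_1,\dots,t_a$ on $\widetilde C_1$, and the remaining $n-a\in\{0,1\}$ points on $C_2$. As in Lemma~\ref{lem-integral}, these configurations fill a wall $\cW$, whose equation involves $p_1$. By Lemma~\ref{lem-walls}(2), the curve of any vertical valuation above $\cW$ contains $C_1$. The rest of it belongs to $|\gamma|$, and passes through $p_n$ in the case of a ruling. So this curve is $\Gamma$. Hence $k(\cW)=\kappa(t_1,\dots,t_n)$, and the vertical valuations above $\cW$ are again indexed by $z$.

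The bundle $\cN(-\sum t_i)$ has degree $-1$ on $\widetilde C_1$ and degree $0$ on $C_2$. It has no sections, so $\ev$ is \'etale at these marked stable maps. Let $\pi$ be a local equation of $\cW$. By Lemmas~\ref{lem-invariance} and~\ref{lem-trace}(1),
\begin{equation}\label{eq-sum}
\sum_z\Tr_{k(\cW)(z)/k(\cW)}\big(r_z\,\gw{\pi/\epsilon_z}\big)=0.
\end{equation}

We compute how the unit $\pi/\epsilon_z$ depends on $t_1$. Over $\kappa'=\kappa(t_2,\dots,t_n)$ choose a coordinate $t$ on $\widetilde C_1$ with $t_2=\infty$, so that $k(\cW)=\kappa'(t_1)$. The line bundle $\omega\otimes\cN_1^{-1}(t_1+\dots+t_a)$ on $\widetilde C_1$ has degree $0$. It is generated by a section $\xi=\xi_0/(t-t_1)$, with $\xi_0$ defined over $\kappa'$. By the residue theorem, the conormal line of $\cW$ is spanned by the functional which sends normal displacements $s_i$ of the points to $\sum_{i\le a}\Res_{t_i}(\xi s_i)$.

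A first order deformation with $d\epsilon_z=1$ restricts to a section $s$ of $\cN_1(z)$ with a nonzero polar part at $z$, which does not depend on the marked points. The functional takes the value $-\Res_z(\xi s)$ on it. Therefore, in the residue field,
\[
\frac{\pi}{\epsilon_z}=\frac{h\,c_z}{t(z)-t_1},\qquad h\in\kappa'(t_1)^\times,\quad c_z\in\kappa'(z)^\times,
\]
with $h$ independent of $z$.

Multiply \eqref{eq-sum} by $\gw h$, and take the residue at the closed point $z$ of the $t_1$-line over $\kappa'$. The points $z$ are distinct on $\widetilde C_1$, because $C_2$ is smooth. Among all points above the chosen one, exactly one is a zero of the corresponding denominator, and it has residue degree $1$. Lemma~\ref{lem-trace}(1) gives $r_z=0$ in $\W(\kappa'(z))$. Both components have a rational point over $\kappa(z)$, so $\kappa'(z)$ is purely transcendental over $\kappa(z)$. Thus $r_z=0$.

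The last assertion follows by applying this to $w$ and to $\Wel$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}(1)]
The pullback of $u$ to $k(A)$ is unramified along any divisor whose valuation is trivial on $k(V)$. By Lemma~\ref{lem-divisors} and Propositions~\ref{prop-typeI} and~\ref{prop-typeII}, it is unramified along all the others. By Lemma~\ref{lem-witt}(2) it equals a constant $c\in\W(k)$. By \eqref{eq-inject}, we have $u=c$ in $\W(k(\cC))$.
\end{proof}

\section{Real and finite fields}\label{sec-fields}

\subsection{Signed counts of real curves}

\begin{proof}[Proof of Corollary~\ref{cor-real}]
Away from the zeros of the $f_i$, the indicator function of $\{f_1>0,\dots,f_r>0\}$ is $\prod_i(1+\operatorname{sgn}f_i)/2$. So outside a proper subvariety, $w$ is the signature of a class in $\W(\RR(V))[1/2]$.

Take $H$ as in the proof of the Main Theorem and form the generic count of this class. The signature of a trace is the sum of the signatures at the orderings above. By the Artin--Lang theorem and the hypothesis, the signature of the count at an ordering of $\RR(S^n/H)$ depends only on the number of conjugate pairs there.

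Each ordering of the residue field of a wall lifts to two orderings of the completion. They give the same number of conjugate pairs, because the type is unramified. Hence all signatures of the residue vanish. By Pfister's local--global principle \cite[VIII.3]{Lam}, the residue is zero after inverting $2$.

The conclusion of Lemma~\ref{lem-invariance} thus holds with $\W[1/2]$ in place of $\W$. So do Lemmas~\ref{lem-trace} and~\ref{lem-witt}, since localization is exact. The proof of the Main Theorem applies unchanged, and taking signatures on $\cC(\RR)$ gives the result.
\end{proof}

\subsection{The monodromy of the curves with their weights}
Let $S=\PP^2$. Label the $N$ curves through a general configuration, and choose square roots $\sqrt{m_1},\dots,\sqrt{m_N}$ of their values of $m$. The geometric monodromy group $G$ of these data is a subgroup of $B_N=\{\pm1\}^N\rtimes\fS_N$.

Let $\chi\colon B_N\to\{\pm1\}$ be the sign of the permutation times the product of the $N$ signs. The determinant of a form $\Tr_{L/E}\gw m$ is $\operatorname{disc}(L/E)\,\mathrm{Nm}(m)$. Hence a square root of the determinant of the count transforms by $\chi$.

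\begin{proposition}\label{prop-galois}
We have $G=\ker\chi$ if $g=0$, and $G=B_N$ if $g>0$.
\end{proposition}

\begin{proof}
The variety $V$ is irreducible \cite{Har86}, so $G$ is transitive on the curves. Consider triples $(C,C',p)$ with $C\ne C'$ both through $p$. A component which dominates $S^n$ has dimension $2n$ and is generically finite over $V\times V$. By Proposition~\ref{prop-uniform}(1) there is only one such component. So $G$ is doubly transitive on the curves.

We use the classical description of the cuspidal divisor \cite{DH}. There is a divisor $B\subset\overline V$ whose general member $\Gamma$ is integral, with one ordinary cusp and $\delta-1$ nodes, and these singularities deform independently in $|\beta|$. Near $\Gamma$, the variety $\overline V$ is the product of a smooth germ and the discriminant curve of the cusp. Along the normalization of that curve, the cusp deforms as
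\[
y^2=x^3-3b^2x+2b^3=(x-b)^2(x+2b).
\]
So there is one valuation centred at $B$, with uniformizer $b$. The branches of the new node are defined by $\sqrt{3b}$, so $m$ has odd valuation.

The multiplicity of $\overline V$ at $\Gamma$ is $2$. Its tangent cone is supported on an $n$-dimensional subspace of $H^0(\mathcal O_\Gamma(d))$, on which $n$ general points of $\Gamma$ impose independent conditions. The unique vertical valuation above $\cW_B$ therefore has ramification index $2$. By Lemma~\ref{lem-walls}(4) all other valuations are unramified, and $m$ is a unit at them.

It follows that the local monodromy $\tau$ around $\cW_B$ is a $4$-cycle on the square roots belonging to two curves, and fixes all other square roots. It induces a transposition of the curves, so $G$ surjects onto $\fS_N$. Its square changes exactly two signs, so $G$ contains all even sign changes. These and the conjugates of $\tau$ generate $\ker\chi$.

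If $g=0$, the determinant of the count is constant by \cite{KLSW}, so $G=\ker\chi$. If $g>0$, consider the local monodromy around the wall of Proposition~\ref{prop-fold}. By Proposition~\ref{prop-others} it exchanges two curves and fixes the square roots belonging to the others. It has order $2$, since $m$ is a unit along $\Theta$. Thus $\chi$ takes the value $-1$ on it, and $G=B_N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Spread out the cover over a symmetric dense open subset of $(\PP^2)^n$, after inverting finitely many primes. In large characteristic its geometric monodromy group is still $G$. Twisting by the action of Frobenius on the points of $\sigma$ gives a cover of the space of configurations of type $\sigma$, with the same geometric group. The Frobenius elements of its $\FF_q$-points lie in one coset of $G$.

By the Chebotarev density theorem for varieties over finite fields \cite[Chapter~9]{KS}, every conjugacy class in this coset occurs once $q$ is large. The bound depends only on $d$, since the twisted covers are geometrically the fibres of finitely many fixed families.

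A conjugacy class of $B_N$ is a signed cycle type. For Frobenius, this is exactly the multiset $\{(r_j,m_j)\}$. Part (2) follows from $G=B_N$. For $g=0$ the coset is specified by the value of $\chi$, that is, by the determinant of the count. By \cite{KLSW} this is the determinant of $N^{\A^1}_{\PP^2,d}(\sigma)$. Rank and determinant classify forms over $\FF_q$, which proves (1).
\end{proof}

\begin{thebibliography}{JPMPR}

\bibitem[ACGH]{ACGH} E.~Arbarello, M.~Cornalba, P.~Griffiths and J.~Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[BRW]{BRW} E.~Brugall\'e, J.~Rau and K.~Wickelgren, \emph{Welschinger--Witt invariants}, arXiv:2509.04172.

\bibitem[Cox]{Cox} D.~Cox, \emph{The functor of a smooth toric variety}, T\^ohoku Math. J. 47 (1995), 251--262.

\bibitem[DH]{DH} S.~Diaz and J.~Harris, \emph{Geometry of the Severi variety}, Trans. Amer. Math. Soc. 309 (1988), 1--34.

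\bibitem[GMS]{GMS} S.~Garibaldi, A.~Merkurjev and J.-P.~Serre, \emph{Cohomological invariants in Galois cohomology}, Amer. Math. Soc., 2003.

\bibitem[Har79]{Har79} J.~Harris, \emph{Galois groups of enumerative problems}, Duke Math. J. 46 (1979), 685--724.

\bibitem[Har86]{Har86} J.~Harris, \emph{On the Severi problem}, Invent. Math. 84 (1986), 445--461.

\bibitem[HM]{HM} J.~Harris and I.~Morrison, \emph{Moduli of curves}, Springer, 1998.

\bibitem[IKS03]{IKS03} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{Welschinger invariant and enumeration of real rational curves}, Int. Math. Res. Not. 2003, no.~49, 2639--2653.

\bibitem[IKS09]{IKS09} I.~Itenberg, V.~Kharlamov and E.~Shustin, \emph{A Caporaso--Harris type formula for Welschinger invariants of real toric Del Pezzo surfaces}, Comment. Math. Helv. 84 (2009), 87--126.

\bibitem[JPMPR]{JPMPR} A.~Jaramillo Puentes, H.~Markwig, S.~Pauli and F.~R\"ohrle, \emph{Quadratically enriched plane curve counting via tropical geometry}, arXiv preprint, 2025.

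\bibitem[JPP]{JPP} A.~Jaramillo Puentes and S.~Pauli, \emph{A quadratically enriched correspondence theorem}, arXiv:2309.11706.

\bibitem[KLSW]{KLSW} J.~Kass, M.~Levine, J.~Solomon and K.~Wickelgren, \emph{A quadratically enriched count of rational curves}, arXiv:2307.01936.

\bibitem[KS]{KS} N.~Katz and P.~Sarnak, \emph{Random matrices, Frobenius eigenvalues, and monodromy}, Amer. Math. Soc., 1999.

\bibitem[Lam]{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

\bibitem[Lev]{Lev} M.~Levine, \emph{Toward an algebraic theory of Welschinger invariants}, arXiv:1808.02238.

\bibitem[Shu14]{Shu14} E.~Shustin, \emph{On higher genus Welschinger invariants of del Pezzo surfaces}, arXiv:1404.1628.

\bibitem[Shu22]{Shu22} E.~Shustin, \emph{Enumeration of non-nodal real plane rational curves}, arXiv:2209.05932.

\bibitem[SS]{SS} E.~Shustin and U.~Sinichkin, \emph{Refined enumerative invariants and mixed Welschinger invariants}, arXiv:2603.11209.

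\bibitem[Wel05]{Wel05} J.-Y.~Welschinger, \emph{Invariants of real symplectic 4-manifolds and lower bounds in real enumerative geometry}, Invent. Math. 162 (2005), 195--234.

\end{thebibliography}

\end{document}
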